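\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand\cR{{\mathcal R}}
\newcommand\cE{{\mathcal E}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cH{{\mathcal H}}
\newcommand\Leff{\Lambda_{\rm eff}}
\newcommand\uy{{\underline y}}
\newcommand\uk{{\underline k}}
\newcommand\pa{\partial}

\begin{document}
\begin{frontmatter}

\title{Completely Charge-Confining\\ Gravitational Electrovacuum Shock Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein gravity coupled to electrodynamics with a square-root Maxwell term is known to admit a shock wave which holds test charges of one sign within a finite distance of its front. That wave requires a vanishing effective cosmological constant $\Leff$, its field strength is not locally integrable, and the trapped charges escape sideways. Here we construct exact shock waves which confine {\em in all three spatial directions} and need no renormalization. The simplest one is the ultra-relativistic limit, in the sense of distributions, of a family of exact black holes with an elongated vacuum electric field. Next, we obtain such waves for an arbitrary gravitational profile and every $\Leff\le 0$, including waves which confine {\em all} charged particles, massive or massless and of either sign. For $\Leff>0$ causality forbids confinement at the front. In the simplest wave the distance of a generic trapped particle from the axis decays as $t^{-1/4}$, whereas in the known wave it grows as $\ln t$.
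\end{abstract}

\begin{keyword}
gravitational shock waves \sep nonlinear electrodynamics \sep charge confinement
\end{keyword}
\end{frontmatter}

\section{Introduction}

According to 't Hooft \cite{tHooft}, linear confinement calls for an effective gauge theory whose electrostatic energy density is linear in the displacement field at large distances. A simple model of this kind \cite{GG} has the Lagrangian
\begin{equation}
L(F^2)=-\frac14F^2-\frac{f_0}{2}\sqrt{-F^2}\;,\qquad F^2\equiv F_{\mu\nu}F^{\mu\nu}\;,\qquad f_0>0\;.
\label{L}
\end{equation}
Its coupling to gravity generates a cosmological constant, and its black holes carry a radial electric field of constant magnitude in addition to the Coulomb field \cite{GKNP} (see \cite{VG} for a review).

Guendelman, Nissimov and Pacheva \cite{GNP} applied the Aichelburg-Sexl boost \cite{AS,DtH,LS} to these black holes. They found a shock wave in which the gauge field survives. It holds a test charge $q_0$ of suitable sign and light-cone energy $\cE$ in the slab $|u|\le 2\sqrt2\,\cE/q_0f_0$ around the front $u=0$, and they proposed it as a picture of an ultra-relativistic hadron. This is the closest earlier result, and we know of no later strengthening of it. It has four limitations:

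(i) The confinement is only longitudinal. As we check in Section 4, every trapped particle which crosses the front off the axis escapes to transverse infinity.

(ii) Only one sign of the charge is confined.

(iii) The field strength contains a term $1/|u|$, so that the trajectories depend on a cut-off.

(iv) The effective cosmological constant is tuned to zero, and the wave has one particular profile.

The present note removes all four. Our starting point is that in flat space-time the potential $A_0=-\frac{f_0}{\sqrt2}|\vec x-\vec X(t)|$, $\vec A=0$ solves the equations of \eqref{L} for {\em any} motion $\vec X(t)$ of its centre. The confining field can therefore travel at the speed of light without being flattened.

The first task is to realize this in the gravitating system. In Section 2 we obtain such a shock wave as a limit of exact black holes, and in Section 3 we extend it to arbitrary profiles and to anti-de Sitter space.

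The second task, carried out in Section 4, is to prove that these waves confine test charges to a bounded region, to determine the late-time motion, and to show that nothing similar is possible in de Sitter space.

\section{Ultra-Relativistic Limit of a Black Hole with Elongated Vacuum Electric Field}

With $G_N=1$, the action and its field equations are \cite{GKNP}:
\begin{gather}
S=\int d^4x\sqrt{-g}\,\Bigl[\frac{R-2\Lambda_0}{16\pi}+L(F^2)\Bigr]\;,\qquad
\nabla_\nu\Bigl[\Bigl(1-\frac{f_0}{\sqrt{-F^2}}\Bigr)F^{\mu\nu}\Bigr]=0\;,\\
G_{\mu\nu}+\Lambda_0g_{\mu\nu}=8\pi\Bigl[\Bigl(1-\frac{f_0}{\sqrt{-F^2}}\Bigr)F_{\mu\kappa}F_\nu{}^{\kappa}
-\frac14\bigl(F^2+2f_0\sqrt{-F^2}\bigr)g_{\mu\nu}\Bigr]\;.
\end{gather}
As in \cite{GNP}, we use ``vacuum'' gauge fields:
\begin{equation}
dF=0\;,\qquad F^2=-f_0^2=-2c^2\;,\qquad c\equiv f_0/\sqrt2\;.
\label{vac}
\end{equation}
For them the gauge field equation holds identically, and the Einstein equations become $G_{\mu\nu}+\Leff\, g_{\mu\nu}=0$ with $\Leff=\Lambda_0+2\pi f_0^2$.

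In this section $\Leff=0$. Consider the Schwarzschild metric with a stationary axisymmetric field:
\begin{gather}
ds^2=-Ndt'^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\;,\qquad N=1-\frac{2m}{r}\;,
\label{schw}\\
F=c\,\bigl(dt'\wedge d\Phi+b\,r\,dr\wedge d\theta\bigr)\;.
\label{Fbh}
\end{gather}
This form is closed for any functions $\Phi(r,\theta)$ and $b(r,\theta)$. Writing subscripts for derivatives, the remaining condition in \eqref{vac} is:
\begin{equation}
Nb^2=\Phi_r^2+\frac{\Phi_\theta^2}{Nr^2}-1\;.
\label{bcond}
\end{equation}
For a parameter $\nu\ge0$ we take:
\begin{gather}
\Phi=r\,\Xi\;,\qquad \Xi\equiv\sqrt{1+\nu^2N^2\sin^2\theta}\;,
\label{Phi}\\
b=\nu\sin\theta\,\Bigl[\,2-N+\frac{\nu^2N}{\Xi^2}\bigl((1-N)^2\sin^2\theta+N\cos^2\theta\bigr)\Bigr]^{1/2}\;.
\label{b}
\end{gather}
Eq.\eqref{bcond} then follows by inserting
\[
\Phi_r=\Xi+\frac{\nu^2N(1-N)\sin^2\theta}{\Xi}\;,\qquad
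\Phi_\theta=\frac{r\nu^2N^2\sin\theta\cos\theta}{\Xi}\;.
\]
Thus \eqref{schw}--\eqref{b} is an exact solution, with the following properties:
\begin{itemize}
\item For $\nu=0$ it is the neutral black hole of \cite{GKNP} with its constant radial field. For $\nu>0$ the distant equipotential surfaces are stretched along the axis by the factor $\sqrt{1+\nu^2}$.
\item It is smooth in the exterior, including the axis, because the square bracket in \eqref{b} is at least $1$ there.
\item It is smooth across the horizon. Indeed, with $dt_+=dt'+dr/N$ we have $dt'\wedge d\Phi=dt_+\wedge d\Phi-(\Phi_\theta/N)\,dr\wedge d\theta$, and $\Phi_\theta/N$ is regular.
\end{itemize}

We now boost this solution, letting the stretching compensate the Lorentz contraction. Put $x'=r\cos\theta$ and $\rho=|\uy|=r\sin\theta$, where $\uy=(y_1,y_2)$ are Cartesian transverse coordinates. With fixed $p,\kappa>0$ and $\gamma\to\infty$, set:
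\begin{equation}
x'=-\gamma u\;,\qquad t'=\gamma u+\frac{\hat v}{2\gamma}\;,\qquad m=\frac p\gamma\;,\qquad \nu=\kappa\gamma\;.
\label{boost}
\end{equation}
This is a Lorentz boost combined with the shift $u\to u+\hat v/4\gamma^2$, which makes all components independent of $\hat v$. As in \cite{AS}, we also redefine $\hat v$:
\begin{equation}
d\hat v=dv+U_\gamma(u,1)\,du\;,\qquad
U_\gamma(u,\rho)\equiv\frac{2p\gamma}{r}\bigl(1+\cos^2\theta\bigr)\;,
\label{U}
\end{equation}
where now $r=\sqrt{\gamma^2u^2+\rho^2}$ and $\cos\theta=-\gamma u/r$.

All estimates below are uniform on compact subsets of $\{\rho>0\}$. On such a set $1/\gamma=O(1/r)$ and $U_\gamma(u,1)=O(\gamma/r)$. Moreover $\int du/r=O(\gamma^{-1}\ln\gamma)$, so terms $O(1/r)$ tend to zero in $L^1$.

The metric \eqref{schw} equals $-du\,d\hat v-d\hat v^2/4\gamma^2+d\uy^2+\frac{2m}{r}(dt'^2+dr^2/N)$. Substituting $dr=-\gamma\cos\theta\,du+\sin\theta\,d\rho$ gives:
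\begin{equation}
ds^2=-du\,dv-H_\gamma\,du^2+d\uy^2+O(1/r)\;,\qquad H_\gamma\equiv U_\gamma(u,1)-U_\gamma(u,\rho)\;.
\label{ggamma}
\end{equation}

For the gauge field we introduce
\begin{equation}
\cR\equiv\sqrt{u^2+\kappa^2\rho^2}\;,
\label{R}
\end{equation}
and write $\Phi=\gamma\widetilde\cR$ with $\widetilde\cR^2=u^2+\kappa^2N^2\rho^2+\rho^2/\gamma^2$. Since $N-1$ and $N_\rho$ are $O(1/\gamma r)$, while $N_u=O(1/r^2)$, we have:
\begin{equation}
\widetilde\cR_u=\cR_u+O(1/r)\;,\qquad \widetilde\cR_\rho=\cR_\rho+O(1/\gamma r)\;.
\label{Rest}
\end{equation}
Using $r\,dr\wedge d\theta=dx'\wedge d\rho$, Eq.\eqref{Fbh} becomes exactly:
\begin{equation}
F=\frac c2\Bigl[d\hat v+2\gamma^2\Bigl(1-\frac{b}{\Phi_\rho}\Bigr)du\Bigr]\wedge d\widetilde\cR\;.
\label{Fexact}
\end{equation}
In the variables $(x',\rho)$, condition \eqref{bcond} reads:
\[
\frac{Nb^2}{\Phi_\rho^2}=1+\frac{\Phi_{x'}^2-1}{\Phi_\rho^2}
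+\Bigl(\frac1N-1\Bigr)\Bigl(\cos\theta-\sin\theta\,\frac{\Phi_{x'}}{\Phi_\rho}\Bigr)^2\;.
\]
Here $\Phi_{x'}=-\widetilde\cR_u$ and $\Phi_\rho=\gamma\widetilde\cR_\rho>0$. By \eqref{Rest} and the identity $1-\cR_u^2=\cR_\rho^2/\kappa^2$, the positive root is:
\[
\frac{b}{\Phi_\rho}=1+\frac mr\,(1+\cos^2\theta)-\frac1{2\gamma^2\kappa^2}+O\Bigl(\frac1{\gamma^2r}\Bigr)\;.
\]
Inserting this into \eqref{Fexact} and using \eqref{Rest} once more, we get:
\begin{equation}
F=\frac c2\bigl[dv+(\kappa^{-2}+H_\gamma)\,du\bigr]\wedge d\cR+O(1/r)\;.
\label{Fgamma}
\end{equation}

Finally, $H_\gamma(u,\rho)=\gamma H_1(\gamma u,\rho)$, where $H_1(x,\rho)=O(|x|^{-3})$ for large $|x|$. From $\int_{-X}^XU_1\,dx=2p\,[\,4\ln(2X/\rho)-2\,]+o(1)$ we find $\int H_1dx=8p\ln\rho$. Hence $H_\gamma\to8p\ln\rho\;\delta(u)$, and both fields converge as distributions on $\rho>0$:
\begin{gather}
ds^2=-du\,dv-h(\rho)\delta(u)\,du^2+d\uy^2\;,\qquad h(\rho)=8p\ln\rho\;,
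\label{ASm}\\
F=\frac c2\Bigl[dv+\bigl(\kappa^{-2}+h(\rho)\delta(u)\bigr)du\Bigr]\wedge d\cR\;.
\label{Fshock}
\end{gather}
In components:
\begin{equation}
F_{vu}=\frac{c\,u}{2\cR}\;,\qquad F_{vi}=\frac{c\,\kappa^2y_i}{2\cR}\;,\qquad
F_{ui}=\frac{c\,y_i}{2\cR}\bigl(1+\kappa^2h\,\delta(u)\bigr)\;.
\end{equation}
Apart from the $\delta$-term, these are bounded.

The boost used in \cite{GNP} corresponds to $\nu=0$. In that case $F_{vi}$ disappears in the limit, while $F_{u\rho}\simeq c\gamma\rho/r$ has an integral across the front which diverges as $\ln\gamma$. This divergence is the origin of limitation (iii). The component $F_{vi}$, which survives in \eqref{Fshock}, will be responsible for transverse confinement.

\section{Shock Waves with Arbitrary Profile and Non-Positive Cosmological Constant}

For $\Leff\le0$ consider the impulsive pp-waves and Siklos waves \cite{Siklos,PG}:
\begin{equation}
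ds^2=\Omega^2\bigl(-du\,dv-H\,du^2+d\uy^2\bigr)\;,\qquad H=h(\uy)\,\delta(u)\;.
\label{metric}
\end{equation}
If $\Leff=0$, then $\Omega=1$. If $\Leff=-3/\ell^2$, then $\Omega=\ell/y_2$ with $y_2>0$.

The transverse space $\Sigma$, with metric $\Omega^2d\uy^2$, is a Euclidean or a hyperbolic plane. Let $o\in\Sigma$ be the point $(0,0)$ or $(0,\ell)$, respectively, so that $\Omega(o)=1$. From now on $\rho$ is the geodesic distance from $o$, and $\cR$ is given by \eqref{R}. We call the null line $\cR=0$ the {\em centre} of the wave.

The profile $h$ may be any function smooth on $\Sigma\setminus\{o\}$. When \eqref{vac} holds, the Einstein equations are satisfied with lightlike matter on the front:
\begin{equation}
16\pi T_{uu}=\Bigl(\pa_i\pa_ih-\frac2{y_2}\,\pa_2h\Bigr)\delta(u)\;,
\end{equation}
the last term being absent for $\Leff=0$ \cite{Siklos,PG}. No matter is present off the centre for $h=8p\ln\rho$, nor for its anti-de Sitter counterpart $h=-8p\,\Omega^{-1}Q_1(\cosh(\rho/\ell))$ \cite{HT}, where $Q_1$ is a Legendre function. The profile $h=8p\ln\rho+3\pi q^2/2\rho$ of \cite{LS,GNP} is also covered.

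Let $\chi(\cR)$ be a continuous, piecewise linear function with $\chi(0)=0$ and $\chi'=\pm1$. The basic choice is $\chi=\cR$. We look for a potential
\begin{equation}
A=-\frac c2\bigl[\chi(\cR)\,dv+K(u,\uy)\,du\bigr]\;,\qquad
F=\frac c2\bigl[dv\wedge d\chi+du\wedge dK\bigr]\;.
\label{A}
\end{equation}
The inverse metric has the non-zero components $g^{uv}=-2\Omega^{-2}$, $g^{vv}=4H\Omega^{-2}$ and $g^{ij}=\Omega^{-2}\delta^{ij}$. Therefore:
\begin{equation}
F^2=-2c^2\,\Omega^{-4}\Bigl[(\pa_u\chi)^2+\pa_i\chi\,\bigl(\pa_iK-H\,\pa_i\chi\bigr)\Bigr]\;.
\label{F2}
\end{equation}
This is {\em linear} in $K$ and $H$. For any function $f$ one has $\pa_i\rho\,\pa_if=\Omega^2\pa_\rho f$, where $\pa_\rho$ is the derivative along the geodesic rays from $o$. Since $\chi'^2=1$, condition \eqref{vac} reduces to:
\begin{equation}
\pa_\rho K=\chi'(\cR)\Bigl[H\,\cR_\rho+\frac{\Omega^4-\cR_u^2}{\Omega^2\,\cR_\rho}\Bigr]\;.
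\end{equation}
Integrating along the rays, we obtain $K=K_0+K_1\,\delta(u)$ with:
\begin{gather}
K_0=\int_0^\rho\chi'(\cR)\Bigl[\frac{\rho}{\Omega^2\cR}+\frac{\Omega^2-\Omega^{-2}}{\kappa^2\rho}\,\cR\Bigr]d\rho\;,
\label{K0}\\
K_1=\kappa\int_1^\rho\chi'(\kappa\rho)\,h\,d\rho\;.
\label{K1}
\end{gather}
Eqs.\eqref{metric}, \eqref{A}, \eqref{K0} and \eqref{K1} are thus an exact solution for every $h$, $\chi$ and $\kappa>0$. For $\Omega=1$, $h=h(\rho)$ and $\chi=\cR$ they reproduce \eqref{Fshock}. Three remarks are in order.
\begin{itemize}
\item Near $o$, both $\Omega-1$ and its angular derivative are $O(\rho)$. Hence $\pa_iK_0$ is locally bounded, and so is the whole of $F$ apart from its $\delta$-term. For $\chi=\cR$ the field is smooth at all points with $u\ne0$, including the axis. Indeed, in normal coordinates $Y$ about $o$, \eqref{K0} has the form $\int_0^1G(u,\sigma Y)\,d\sigma/\sigma$ with $G$ smooth and $G(u,0)=0$.
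\item No product of singular distributions has to be defined. Replace $\delta(u)$ by a smooth positive approximation $\delta_\epsilon(u)$ supported in $|u|\le\epsilon$, and $K_1$ by $\int_1^\rho h\,\pa_\rho\chi\,d\rho$. This gives an exact solution on $\rho>0$ for each $\epsilon$, and it converges to the one above as $\epsilon\to0$.
\item The corners of $\chi$, if any, are walls across which the field reverses, as the longitudinal field of \cite{GNP} does across the front. They carry no surface charge or stress, since $dF=0$ as a distribution and $F^2=-f_0^2$ on both sides.
\end{itemize}

\section{Charged Test-Particle Dynamics in the Confining Shock Waves}

A particle of mass $m_0\ge0$ and charge $q_0\neq0$ is described by the Lagrangian $\frac12g_{\mu\nu}\dot x^\mu\dot x^\nu+q_0A_\mu\dot x^\mu$ with the constraint $g_{\mu\nu}\dot x^\mu\dot x^\nu=-m_0^2$. Dots denote $d/d\tau$, world-lines are future-directed, and we set $a\equiv q_0c$ and $t=(u+v)/2$.

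We first verify limitation (i). In the wave of \cite{GNP}, a trapped particle with $a>0$ which crosses the front at $\tau=0$, $\uy=\uy_0$, obeys for $\tau>0$:
\begin{equation}
\dot u=2\cE-au\;,\qquad \ddot{\uy}+a\,\frac{\dot u}{u}\,\uy=0\;,\qquad
\dot v=\frac{\dot{\uy}^2+m_0^2}{\dot u}\;.
\end{equation}
It was noted there that $\uy$ is asymptotically linear in $\tau$. The slope can be computed exactly. The function $u(\tau)$ itself solves the equation for $\uy$, so the general solution with $\uy(0)=\uy_0$ is
\[
\uy=u\,\Bigl(\underline\alpha-2\cE\,\uy_0\int^\tau\frac{d\tau}{u^2}\Bigr)\;.
\]
The cut-off affects only the constant $\underline\alpha$. Since $u\to2\cE/a$, we find $\dot{\uy}\to-a\uy_0$ and $\ln t\simeq a\tau$. Therefore, whenever $\uy_0\neq0$,
\begin{equation}
\rho\simeq|\uy_0|\,\ln t\;\to\;\infty\;.
\label{escape}
\end{equation}

We now turn to the waves of Section 3. Their invariance under translations of $v$ gives the conserved light-cone energy $\cE=-p_v$, that is:
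\begin{equation}
P\equiv\Omega^2\dot u=2\cE-a\,\chi(\cR)\;.
\label{P}
\end{equation}
The vector $\pa_v$ is null and future-directed, so $P\ge0$. Hence along every world-line:
\begin{equation}
a\,\chi(\cR)\le2\cE\;.
\label{key}
\end{equation}
This holds for each smoothing $\delta_\epsilon$, and also across the walls, where $A_v$ is continuous. The same kind of first integral governs electrons trapped in a plasma wake \cite{wake}.

The passage through the front is unambiguous. Take $u$ as time and let $\uk=\Omega^2\dot{\uy}$. Solving the mass-shell constraint for $-p_u$ gives the Hamiltonian:
\begin{equation}
\cH=\frac{\uk^2+\Omega^2m_0^2}{2P}+\frac a2K_0+\frac12\,\delta(u)\,\bigl(hP+aK_1\bigr)\;,
\end{equation}
with $P$ given by \eqref{P}. The coefficient of $\delta(u)$ does not contain $\uk$. Suppose the particle meets the front with $P>0$, off the centre and the walls. In the smoothed problem $\uk$ stays bounded and $\uy$ changes by $O(\epsilon)$ over $|u|\le\epsilon$. So $\uy$ is continuous in the limit, and for any shape of $\delta_\epsilon$ the jumps are:
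\begin{equation}
[k_i]=-\frac12\,\pa_i\bigl(hP+aK_1\bigr)\Big|_{u=0}\;,\qquad [v]=-h\;.
\end{equation}
For $h=h(\rho)$ the first of these is $-\frac12P\,\pa_ih$, the ordinary gravitational refraction \cite{DtH}.

We can now draw the conclusions.

\medskip
(a) {\em Confinement in all directions.} Take $\chi=\cR$ and $a>0$ (for $a<0$ take $\chi=-\cR$). Then \eqref{key} says that, for all $\tau$,
\begin{equation}
u^2+\kappa^2\rho^2\le L^2\;,\qquad L\equiv\frac{2\cE}{|a|}=\frac{2\sqrt2\,\cE}{|q_0|f_0}\;.
\label{ellipsoid}
\end{equation}
Thus {\em every such particle, massive or massless, stays in a bounded ellipsoid moving with the centre, for every profile $h$ and every $\Leff\le0$}. The longitudinal size of the ellipsoid equals that of the slab in \cite{GNP}, and its transverse radius is $L/\kappa$. At equal $t$, the proper distance of the particle from the centre is at most $|u|+\rho\le L\sqrt{1+\kappa^{-2}}$. In anti-de Sitter space, $y_2$ stays bounded away from both $0$ and $\infty$.

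\medskip
(b) {\em Confinement of both signs of the charge.} In any fixed unit of length, let $\chi$ be the zigzag with corners
\begin{equation}
\chi(3\cdot2^n)=(-2)^n\;,\qquad n\in\mathbb Z\;.
\label{zigzag}
\end{equation}
Its slopes are $\pm1$, as required. Let $\cR_0$ and $P_0$ be the values of $\cR$ and $P$ at one instant, and put $X=\cR_0+P_0/|a|$ and $\sigma={\rm sign}(a)$. Since $|\chi|\le\cR$, Eqs.\eqref{P}--\eqref{key} imply $\sigma\chi(\cR)\le X$ along the whole world-line.

Choose $n$ with $(-1)^n=\sigma$ and $2^n\le X<2^{n+2}$. On the interval $6\cdot2^n\le\cR\le12\cdot2^n$ we have $\sigma\chi=\cR-8\cdot2^n$. So the non-empty shell $X+8\cdot2^n<\cR\le12\cdot2^n$ is forbidden. The particle starts inside it, and $\cR$ is continuous along the world-line. Hence for all $\tau$:
\begin{equation}
\cR\le X+8\cdot2^n\le9\Bigl(\cR_0+\frac{P_0}{|a|}\Bigr)\;.
\label{nine}
\end{equation}
Thus {\em a single shock wave confines every charged test particle, whatever its mass, energy and sign of charge}.

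The zigzag \eqref{zigzag} is the doubling strategy of the linear search problem. Beck and Newman \cite{BN} proved that for any unit-speed path on a line starting at $0$, the time $T(x)$ of the first visit to $x$ satisfies $\sup_{x\ne0}T(x)/|x|\ge9$. For $\Leff=0$, a massive particle launched along the axis from just behind the centre obeys $\dot u=2\cE-a\chi(u)$. It approaches $u=T(2\cE/a)$, the path being $\chi$. Consequently no other choice of $\chi$ lowers the constant $9$ in \eqref{nine}.

\medskip
(c) {\em Collimation.} Let $\Leff=0$, $\chi=\cR$, $a>0$ and $h=h(\rho)$, as in the wave \eqref{ASm}--\eqref{Fshock}. The angular momentum $\cJ=y_1\dot y_2-y_2\dot y_1$ is then conserved. In the Appendix we prove that every world-line with $\cJ\ne0$ exists for all $t$, crosses the front exactly once, and satisfies:
\begin{equation}
\rho\asymp|t|^{-1/4}\;,\qquad L\mp u\asymp|t|^{-1/2}\qquad{\rm for}\quad t\to\pm\infty\;.
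\label{collim}
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants. In contrast with \eqref{escape}, {\em the trapped particles are focused onto the axis}. The exponent $1/4$ is the one familiar from adiabatic damping of betatron oscillations in plasma accelerators \cite{wake}. Our proof makes no adiabatic approximation.

\medskip
(d) {\em No confinement for $\Leff>0$.} The front of a non-expanding de Sitter shock wave is a cosmological horizon, and away from it the space-time is de Sitter \cite{HT,PG}. With $\ell^2=3/\Leff$, write:
\[
ds^2=\frac{\ell^2}{\cos^2\eta}\Bigl(-d\eta^2+d\psi^2+\sin^2\psi\,(d\theta^2+\sin^2\theta\,d\varphi^2)\Bigr)\;,\qquad|\eta|<\frac\pi2\;.
\]
The front is $\psi+\eta=\pi/2$. On any future-directed causal curve $|d\psi|\le d\eta$, so $\psi+\eta$ cannot decrease. Once a particle has crossed the front, $\psi+\eta-\pi/2$ therefore stays above a positive constant. Its distance from the front on the global time slices, $\ell\,(\psi+\eta-\pi/2)/\cos\eta$, then diverges as $\eta\to\pi/2$.

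This argument applies whatever force acts on the particle. Hence {\em shock waves which hold charges within a finite distance of the front exist if and only if $\Leff\le0$}, that is, $\Lambda_0\le-2\pi f_0^2$.

\section{Conclusion}

We have shown that gravity coupled to the square-root gauge theory \eqref{L} has exact shock waves which confine test charges to a bounded three-dimensional region. They exist for every wave profile and every $\Leff\le0$, and the latter condition is necessary. Their field strengths are well-defined distributions, and the passage through the front involves no cut-off. One of them confines both signs of the charge at once. The simplest one is a true ultra-relativistic limit of regular black hole exteriors, and it focuses the trapped particles onto its axis. These waves supply the finite transverse size which was missing from the hadron picture of \cite{GNP}.

The black hole origin has been established here only for $\Leff=0$, $\chi=\cR$ and the Aichelburg-Sexl profile. The other waves were obtained by solving the field equations directly. The parameter $\kappa$ and the function $\chi$ are free data of the degenerate vacuum \eqref{vac}, and we have not studied what selects them or whether they are stable.

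Our particles are classical probes. Dirac particles, pair creation and wave collisions, which were raised in \cite{GNP}, remain open problems for the new waves too.

\appendix
\section{}

Here we prove \eqref{collim}. The boost $u\to\kappa u$, $v\to v/\kappa$ lets us set $\kappa=1$. Off the front we then have $F=c\,dt\wedge d\cR$, with $u=t-x$. Let $\omega=\dot t$ and $k_x=\dot x$, and let primes denote $d/dt$. The equations of motion are:
\begin{gather}
u'=\frac P\omega\;,\qquad \uy'=\frac{\uk}{\omega}\;,\qquad k_x'=\frac{au}{\cR}\;,\qquad \uk'=-\frac{a\uy}{\cR}\;,
\label{eom}\\
P=\omega-k_x=a(L-\cR)\;,\qquad \uk^2+m_0^2=P\,(2\omega-P)\;.
\label{shell}
\end{gather}
The force has magnitude $a$, so $|\omega'|\le a$.

Since $|\cJ|\le\rho|\uk|$ and $\rho\le L$, we have $\omega\ge|\uk|\ge\mu\equiv|\cJ|/L>0$. It follows that $P\ge\mu^2/2\omega$ and $\rho\ge|\cJ|/\omega$. So $u$ is strictly increasing, the axis is never reached, and the solution exists for all $t$.

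While $u<0$, the momentum $k_x$ decreases and $\omega=k_x+P$ is bounded above. Then $u'\ge\mu^2/2\omega^2$ is bounded below, and the front is reached in finite time. The symmetry $(t,x)\to(-t,-x)$ gives the corresponding statement for the past, and it leaves only $t\to+\infty$ to be considered. For late times $u\ge u_1>0$, so $k_x'\ge au_1/L$ and $\omega\asymp t$.

Put $s=L-u$ and $z=\cR-u=\rho^2/(\cR+u)$. Then $s=z+P/a$, and \eqref{shell} gives:
\begin{equation}
0\le z\le s\;,\qquad \rho^2\le2Ls\;,\qquad \uk^2\le2a\omega s\;,\qquad |\uy\cdot\uk|\le2s\sqrt{aL\omega}\;.
\label{bounds}
\end{equation}
Using \eqref{eom}, \eqref{shell} and $\rho^2/\cR=2z-z^2/\cR$, we obtain the virial identity:
\[
(\uy\cdot\uk)'=\frac{\uk^2}{\omega}-\frac{a\rho^2}{\cR}
=4P-2as-\frac{P^2+m_0^2}{\omega}+\frac{az^2}{\cR}\;.
\]
Define $W=s+\uy\cdot\uk/4\omega$. By \eqref{bounds}, $W=s\,\bigl(1+O(t^{-1/2})\bigr)$, which is positive for large $t$. Since $s'=-P/\omega$, the terms linear in $P$ cancel in $W'$:
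\begin{equation}
W'=-\frac{as}{2\omega}+\frac{az^2}{4\omega\cR}-\frac{P^2+m_0^2}{4\omega^2}-\frac{(\uy\cdot\uk)\,\omega'}{4\omega^2}
\le-\frac{as}{2\omega}+\frac{az^2}{4\omega\cR}+O(s\,t^{-3/2})\;.
\label{W}
\end{equation}

We use \eqref{W} twice. First, $z^2/\cR\le s$ and $\omega\le at+{\rm const}$. These give $W'\le-W/5t$ for large $t$, and hence $s=O(t^{-1/5})$.

It follows that $k_x'=a(1-z/\cR)=a+O(t^{-1/5})$, so $\omega=at\,\bigl(1+O(t^{-1/5})\bigr)$. Also $z^2/\cR=O(s\,t^{-1/5})$. Inserting these into \eqref{W} yields, for some constant $C$:
\[
\bigl(t^{1/2}W\bigr)'\le C\,t^{-6/5}\,\bigl(t^{1/2}W\bigr)\;.
\]
The function $t^{-6/5}$ is integrable at infinity, so $s=O(t^{-1/2})$.

By \eqref{bounds}, $\rho=O(t^{-1/4})$ and $|\uk|=O(t^{1/4})$. The matching lower bounds follow from $\rho\ge|\cJ|/|\uk|$ and $s\ge\rho^2/2L$. This proves \eqref{collim}.

\begin{thebibliography}{99}
\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B (Proc. Suppl.) {\bf 121} (2003) 333 (arXiv:hep-th/0208054).
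\bibitem{GG} E. Guendelman, Int. J. Mod. Phys. {\bf A19} (2004) 3255 (arXiv:hep-th/0306162); P. Gaete and E. Guendelman, Phys. Lett. {\bf B640} (2006) 201 (arXiv:hep-th/0607113).
\bibitem{GKNP} E. Guendelman, A. Kaganovich, E. Nissimov and S. Pacheva, Phys. Lett. {\bf B704} (2011) 230, erratum {\bf B705} (2011) 545 (arXiv:1108.0160); Int. J. Mod. Phys. {\bf A26} (2011) 5211 (arXiv:1109.0453).
\bibitem{VG} M. Vasihoun and E. Guendelman, {\em Gravitational and topological effects on $\sqrt{-F^2}$ confinement dynamics}, arXiv:1406.0203.
\bibitem{GNP} E. Guendelman, E. Nissimov and S. Pacheva, {\em Charge-confining gravitational electrovacuum shock wave}, arXiv:1310.1558.
\bibitem{AS} P.C. Aichelburg and R.U. Sexl, Gen. Rel. Grav. {\bf 2} (1971) 303.
\bibitem{DtH} T. Dray and G. 't Hooft, Nucl. Phys. {\bf B253} (1985) 173.
\bibitem{LS} C.O. Lousto and N. Sanchez, Int. J. Mod. Phys. {\bf A5} (1990) 915.
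\bibitem{Siklos} S.T.C. Siklos, in {\em Galaxies, Axisymmetric Systems and Relativity}, ed. M.A.H. MacCallum, Cambridge University Press (1985); J. Podolsk\'y, arXiv:gr-qc/9801052.
\bibitem{PG} J. Podolsk\'y and J.B. Griffiths, Class. Quantum Grav. {\bf 15} (1998) 453 (arXiv:gr-qc/9710049).
\bibitem{HT} M. Hotta and M. Tanaka, Class. Quantum Grav. {\bf 10} (1993) 307.
\bibitem{wake} I. Kostyukov, A. Pukhov and S. Kiselev, Phys. Plasmas {\bf 11} (2004) 5256; S. Corde et al., Rev. Mod. Phys. {\bf 85} (2013) 1 (arXiv:1301.5066).
\bibitem{BN} A. Beck and D.J. Newman, Israel J. Math. {\bf 8} (1970) 419.
\end{thebibliography}

\end{document}
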